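\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,textwidth=5.9in,textheight=8.8in,centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Pone}{\mathbf{P}^{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}

\title[Tight approximation by gluing across annuli]{Tight approximation over real curves\\ by gluing across annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Wu's theorem that smooth proper geometrically
rationally connected varieties over the function field of a real curve
satisfy tight approximation. Mergelyan's theorem yields an equivariant
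holomorphic section outside finitely many small disks. Each disk is then
filled by substituting a high power of its coordinate into a family of
very free curves through two independently moving points. The matching
condition is an exponentially small perturbation of an additive Cousin
problem on an open Riemann surface.
\end{abstract}
\maketitle

\section{Introduction}

Tight approximation, defined by Benoist and Wittenberg
\cite[Definition~2.1]{BW}, combines weak approximation over the function
field of a curve with a Runge property for sections. Their Question~3.6
asks whether rational connectedness implies it. Wu recently answered this
affirmatively \cite[Theorem~1]{Wu}. We prove the same statement by a more
elementary method.

\begin{theorem}[Wu]\label{thm:main}
Let \(p\colon\cX\to B\) be a proper flat morphism from a regular scheme to
a smooth projective connected curve over \(\R\), with smooth and
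geometrically rationally connected generic fiber. Suppose that \(u\) is a
conjugation-equivariant holomorphic section of \(p(\C)\) over an invariant
open set \(\Omega\subset B(\C)\) containing \(B(\R)\). Fix integers
\(m,r\geq0\) and points \(b_1,\ldots,b_m\in\Omega\). Then there is a
sequence of sections \(s_j\colon B\to\cX\), algebraic over \(\R\), that
have the same \(r\)-jet as \(u\) at every \(b_i\) and converge to \(u\) on
\(\Omega\) in the compact-open \(C^\infty\) topology.
\end{theorem}

The model need not be projective, the curve need not be geometrically
connected, and the fibers over the \(b_i\) may be singular. For
\(\Omega=B(\R)=\varnothing\) the theorem asserts that a section exists.

The proof starts from a continuous extension of \(u\), described by a
\(\C^n\)-valued function. Mergelyan's theorem makes this function
holomorphic along the edges of a fine triangulation, and it remains to
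fill finitely many triangles. In each of them we have an outer section,
defined near the boundary, and an unrelated inner section. Join the two
over an annulus by rational curves \(G(z,w)\) in the fibers, with the inner
section at \(w=0\) and the outer one at \(w=\infty\). If \(\zeta\) is a
coordinate with \(|\zeta|=1\) in the middle of the annulus, then
\(G(z,\zeta(z)^N)\) is holomorphic and, as \(N\to\infty\), exponentially
close to the inner section on one side and to the outer section on the
other. For very free curves the points at \(0\) and \(\infty\) can be moved
independently. The two errors are therefore governed by two separate Cousin
problems, one on a disk and one on a punctured surface, and neither is
obstructed.

Wu's proof \cite[Sections~2--4]{Wu} adapts the disk replacement of Du, Guo
and Xie \cite[Theorem~7.1]{DGX}, which builds on work of Gournay
\cite{Gournay}. It passes to a projective model by the birational
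invariance of tight approximation, and inserts spheres to obtain a bundle
with vanishing \(H^1\) on the compact curve. It then solves a nonlinear
\(\bar\partial\)-equation in \(W^{1,4}\), after grafting rational curves
along a Vitali packing with estimates uniform in the packing. None of these
steps occurs below. We use the same standard properties of rationally
connected varieties, but all domains and families are fixed before \(N\) is
chosen, and the only estimate comes from the Schwarz lemma and Cauchy's
inequalities. Over \(\C\), the case of a smooth projective family over an
affine curve is \cite[Theorem~1.7]{DGX}. Other recent or announced work on
weak approximation over algebraically closed ground fields is reported in
\cite[Section~1]{Wu} and \cite[Remark~2.3]{CT}.

Section~\ref{sec:prep} recalls the classical inputs and reduces to
\(\C^n\)-valued functions. Section~\ref{sec:glue} contains the gluing, and
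Section~\ref{sec:alg} deduces the theorem. The degree bounds and the
applications in \cite{Wu} are not discussed here.

\section{Continuous extension and linear parameters}\label{sec:prep}

Put \(\Sigma=B(\C)\), and let \(\sigma\) denote conjugation on the complex
points of any real scheme, in particular on \(\C^n\). The conjugate of a
map \(f\) is \(\sigma f\sigma\). To \emph{average} a \(\C^n\)-valued map is
to replace it by \((f+\sigma f\sigma)/2\). Since \(\sigma\) permutes the
components of \(\Sigma\) transitively, an invariant open subset other than
\(\Sigma\) has no compact component. All our triangulations of \(\Sigma\)
are lifted from the surface \(\Sigma/\sigma\), whose boundary is \(B(\R)\).
They can have arbitrarily small mesh, and each simplex not contained in
\(B(\R)\) differs from its conjugate.

Let \(\cX^\circ\) be the smooth locus of \(p\), and put
\(M=\cX^\circ(\C)\). Local holomorphic sections of \(p\) have values in
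\(M\), because \(\cX(\C)\) is a manifold and \(dp\) is surjective along
them. Rational connectedness enters through three facts.
\begin{itemize}
\item[(G1)] Outside a finite invariant set \(Z\subset\Sigma\), the map
\(p\) is smooth and its fibers are connected and rationally connected
\cite[Theorem~IV.3.11]{Kollar}.
\item[(G2)] A smooth proper rationally connected complex variety is simply
connected, and any finite subset of it lies on a very free rational curve
\cite[Corollary~4.18 and Theorem~4.27]{Debarre}.
\item[(G3)] The map \(p(\C)\) has a holomorphic section, not necessarily
equivariant \cite[Theorem~1.1]{GHS}.
\end{itemize}
A map from \(\Pone\) is very free if the pullback of the tangent bundle is
a sum of line bundles of positive degree. We allow the empty sum, so
relative dimension zero is included. The reference for (G2) treats
projective varieties. In general, take a birational morphism from a smooth
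projective variety. It preserves the fundamental group, and the image of a
very free curve is very free if the curve meets the locus where the
morphism is an isomorphism.

We also use two theorems on a Riemann surface \(S\) without compact
components.
\begin{itemize}
\item[(A1)] Every holomorphic vector bundle on \(S\) has vanishing \(H^1\)
\cite[Theorems~26.1 and 30.4]{Forster}.
\item[(A2)] (Mergelyan--Bishop.) Let \(E\subset S\) be compact, with no
component of \(S\setminus E\) relatively compact in \(S\). A continuous
function on \(E\) that is holomorphic in the interior is a uniform limit of
functions holomorphic on \(S\) \cite{Bishop}, \cite[Theorem~5]{FFW}.
\end{itemize}

Until the end of Section~\ref{sec:glue}, we fix an invariant compact set
\(K\neq\Sigma\) containing \(B(\R)\cup Z\), and an equivariant holomorphic
section \(u\) on an invariant neighborhood of \(K\).

\begin{lemma}\label{lem:extension}
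Some continuous equivariant section \(s_0\colon\Sigma\to M\) coincides with
\(u\) near \(K\).
\end{lemma}

\begin{proof}
Triangulate so finely that \(u\) is defined on all closed triangles meeting
\(K\). Their union is an invariant neighborhood of \(K\), and there we set
\(s_0=u\). The remaining closed simplices miss \(B(\R)\cup Z\). They
therefore come in conjugate pairs, and by Ehresmann's theorem \(p\) is a
trivial fiber bundle over each of them. Its fiber is connected and simply
connected, so a section over the boundary of such a simplex extends over
the simplex. Proceeding by dimension, extend over one simplex of each pair
and take the conjugate extension over the other.
\end{proof}

\begin{lemma}\label{lem:linear}
For some \(n\) there are an invariant open set
\(W\subset\Sigma\times\C^n\), an equivariant holomorphic submersion
\(\rho\colon W\to M\) with \(p(\rho(z,x))=z\), and a continuous equivariant
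map \(f\colon\Sigma\to\C^n\) with graph in \(W\), having the following
property. On an invariant open neighborhood \(U\neq\Sigma\) of \(K\), the
map \(f\) is holomorphic and \(\rho(z,f(z))=u(z)\).
\end{lemma}

\begin{proof}
By the Jouanolou--Thomason lemma, a regular separated noetherian scheme
carries a torsor under a vector bundle whose total space is an affine
scheme \cite[Proposition~4.4]{Weibel}. Let \(\pi\colon Y\to\cX^\circ\) be
such a torsor. A closed embedding \(Y\subset\mathbf A^n_\R\) and the smooth
morphism \(p\pi\) embed \(Y\) in \(B\times\mathbf A^n\). Since \(Y\) is
affine, the subbundle \(T_{Y/B}\subset\cO_Y^n\) has a complement \(\nu\).
The equivariant map
\[
 \nu(\C)\longrightarrow\Sigma\times\C^n,\qquad ((z,y),v)\longmapsto(z,y+v),
\]
embeds the zero section and has invertible differential along it. As in the
tubular neighborhood theorem, it identifies an invariant neighborhood of
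the zero section with an open set \(W\supset Y(\C)\). Let \(\rho\) be the
resulting retraction \(W\to Y(\C)\) followed by \(\pi\).

Choose an invariant open neighborhood \(U_1\ne\Sigma\) of \(K\) on which
\(s_0=u\). By (A1) the holomorphic torsor \(u^*Y\) is trivial over \(U_1\),
so \(u\) lifts holomorphically to \(Y(\C)\) there. The fibers of \(\pi\)
are affine spaces, so a partition of unity gives a continuous lift of
\(s_0\) over \(\Sigma\) that is holomorphic near \(K\). Its conjugate is
another such lift. Their midpoint in the fibers of \(\pi\) is equivariant,
and we write it as \(z\mapsto(z,f(z))\).
\end{proof}

\section{Equivariant gluing across annuli}\label{sec:glue}

The geometric ingredient is a family of rational curves joining any two
nearby points of a fiber.

\begin{lemma}\label{lem:curves}
Let \((z_0,c)\in W\) with \(z_0\notin Z\). There are a coordinate disk
\(V\ni z_0\) and an open ball \(P\) centered at \(c\) with
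\(V\times P\subset W\), an open neighborhood \(\Theta\) of \(\{0,\infty\}\)
in \(\Pone(\C)\), and holomorphic maps
\[
 G\colon V\times P\times P\times\Pone(\C)\to M,\qquad
 g\colon V\times P\times P\times\Theta\to\C^n,
\]
such that \(g\) is bounded, \(p(G(z,x,y,w))=z\), and
\begin{equation}\label{eq:ends}
\begin{gathered}
 G(z,x,y,w)=\rho\bigl(z,g(z,x,y,w)\bigr)\qquad(w\in\Theta),\\
 g(z,x,y,0)=x,\qquad g(z,x,y,\infty)=y .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Put \(q=\rho(z_0,c)\). By (G2), some very free curve in \(p^{-1}(z_0)\)
sends \(\infty\) to \(q\). Composing with \(w\mapsto w+1/w\) gives a very
free curve \(h\) with \(h(0)=h(\infty)=q\). Writing \(T_p=\ker dp\), we
have
\begin{equation}\label{eq:tangent}
 0\to h^*T_p\to h^*T_M\to\cO\to0,\qquad
 H^1(h^*T_p)=H^1(h^*T_p(-2))=0 .
\end{equation}
Kodaira's theorem \cite{Kodaira} says that a compact complex submanifold
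whose normal bundle has \(H^1=0\) moves in a holomorphic family over a
ball, with tangent space the \(H^0\) of that bundle. Apply it to the graph
of \(h\) in \(\Pone(\C)\times M\), whose normal bundle is \(h^*T_M\). We
obtain a holomorphic family of maps \(h_t\colon\Pone(\C)\to M\) with
\(h_0=h\) that realizes every section of \(h^*T_M\) as a first-order
deformation. For small \(t\) the map \(ph_t\) has values in a disk and is
thus constant. The map
\[
 t\longmapsto(h_t(0),h_t(\infty))\in M\times_\Sigma M
\]
is a submersion at \(t=0\). Indeed, the first vanishing in
\eqref{eq:tangent} lifts the base direction, and the second allows
arbitrary vertical values at \(0\) and \(\infty\). Compose a local section
of this submersion through \(t=0\) with
\((z,x,y)\mapsto(\rho(z,x),\rho(z,y))\) to get \(t(z,x,y)\), and put
\(G(z,x,y,w)=h_{t(z,x,y)}(w)\).

Near \((z_0,c)\), complete the submersion \(\rho\) to a biholomorphism
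\((\rho,\kappa)\) onto an open subset of some \(M\times\C^l\). Define \(g\)
by \((z,g)=(\rho,\kappa)^{-1}(G,\kappa(z,x))\) for \(w\) near \(0\), and by
\((z,g)=(\rho,\kappa)^{-1}(G,\kappa(z,y))\) for \(w\) near \(\infty\). All
assertions hold once \(V\), \(P\) and \(\Theta\) are small enough.
\end{proof}

\begin{proposition}\label{prop:glue}
Let \(D\) be an invariant effective divisor with support in \(K\). There is
a sequence of equivariant holomorphic sections \(\Sigma\to M\) that
coincide with \(u\) on the subscheme \(D\) and converge to \(u\) uniformly
on \(K\).
\end{proposition}

\begin{proof}
\emph{The triangles.}
For a ball \(P\), let \(\theta P\) be the concentric ball with radius
multiplied by \(\theta\). For each \(z_0\notin K\), apply
Lemma~\ref{lem:curves} at \((z_0,f(z_0))\) and form the open set
\((V\setminus K)\cap f^{-1}(\tfrac12P)\). These sets and \(U\) cover
\(\Sigma\). Triangulate so that every closed triangle lies in a member of
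this cover.

The closed triangles not contained in \(U\) come in conjugate pairs, and
there is at least one pair. Denote their interiors by \(T_i\) and
\(\sigma T_i\), for \(1\leq i\leq k\). For each \(i\), fix data
\(V_i,P_i,c_i,\Theta_i,G_i,g_i\) from Lemma~\ref{lem:curves} with
\[
 \overline{T_i}\subset V_i\setminus K,\qquad
 f(\overline{T_i})\subset\tfrac12P_i ,
\]
and a Riemann map \(\phi_i\) from \(T_i\) onto the unit disk. Let \(S\) be
\(\Sigma\) minus the points \(\phi_i^{-1}(0)\) and their conjugates, and
put
\[
 T=T_1\cup\dots\cup T_k,\qquad E=\Sigma\setminus(T\cup\sigma T).
\]
The closure of \(T\cup\sigma T\) misses \(K\) and contains
\(\Sigma\setminus U\). Hence \(K\subset\operatorname{int}E\subset U\).

\medskip
\emph{The outer section.}
The surface \(S\) has no compact component. The components of
\(S\setminus E\) are punctured triangles, which are not relatively compact
in \(S\). By (A2), \(f|_E\) is a uniform limit of holomorphic maps
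\(a\colon S\to\C^n\). The restrictions of \(a-f\) to \(D\) tend to zero by
Cauchy's inequalities. By (A1) for \(\cO(-D)\), restriction from \(\cO(S)\)
to the finite-dimensional space \(H^0(\cO_D)\) is onto. Correcting by a
fixed linear right inverse, we may assume that \(a=f\) on \(D\). After
averaging, \(a\) is also equivariant.

Given \(\varepsilon>0\), fix such a map \(a\) with \(|a-f|<\varepsilon\) on
\(E\), close enough to \(f\) that its graph over \(E\) lies in \(W\) and
\(a(\partial T_i)\subset\tfrac12P_i\) for all \(i\). The points of \(T_i\)
where \(a\) is undefined or lies outside \(\tfrac12P_i\) then form a
compact subset of \(T_i\). Choose \(R>1\) such that
\(|\phi_i|\leq R^{-5}\) on this subset for every \(i\), and define
\(\zeta\) on \(T\) by \(\zeta|_{T_i}=R^3\phi_i\). From now on
\(P,c,\Theta,G,g\) mean the data of index \(i\) when \(z\in T_i\). Thus
each \(T_i\) is the disk \(|\zeta|<R^3\), and
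\begin{equation}\label{eq:collar}
 a(z)\in\tfrac12P\qquad\text{for }z\in T\text{ with }|\zeta(z)|>R^{-2}.
\end{equation}

\medskip
\emph{The matching equation.}
Define subsets of \(T\) by
\[
 I=\{|\zeta|<R^{-1}\},\qquad C=\{R^{-2}<|\zeta|<R^2\},\qquad
 \Delta=\{|\zeta|\leq R\},
\]
and put \(A=\Sigma\setminus(\Delta\cup\sigma\Delta)\). The open sets
\(I,C,A\) cover \(A\cup T\). The sets \(I\) and \(A\) are disjoint, and
\[
 I\cap C=\{R^{-2}<|\zeta|<R^{-1}\},\qquad A\cap C=\{R<|\zeta|<R^2\}.
\]
For an open set \(O\), let \(\cH(O)\) be the space of bounded holomorphic
maps \(O\to\C^n\) with the supremum norm. Let \(\cH_D(A)\subset\cH(A)\) be
the closed real subspace of equivariant maps vanishing on \(D\). Products
carry the maximum norm. Our unknown is
\[
 v=(\alpha,\beta,\xi,\eta)\in
 \mathcal E=\cH_D(A)\times\cH(I)\times\cH(C)\times\cH(C).
\]

By the choice of \(a\), \eqref{eq:collar} and equivariance, the graph of
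\(a\) over \(\overline A\) is a compact subset of \(W\). Fix
\(0<\delta\leq1\), less than a quarter of the radius of every \(P_i\), such
that the graph of \(a+\alpha\) over \(A\) lies in \(W\) whenever
\(\|\alpha\|\leq\delta\). For \(\|v\|\leq\delta\), the functions
\(x=c+\xi\) and \(y=a+\eta\) on \(C\) have values in \(\tfrac34P\). For
every integer \(N\geq1\) we get three holomorphic sections
\begin{equation}\label{eq:pieces}
 \rho(z,c+\beta)\ \text{ on }I,\qquad
 G(z,x,y,\zeta^N)\ \text{ on }C,\qquad
 \rho(z,a+\alpha)\ \text{ on }A .
\end{equation}
We have \(|\zeta^N|<R^{-N}\) on \(I\cap C\) and \(|\zeta^N|>R^N\) on
\(A\cap C\), so \(\zeta^N\in\Theta\) on both overlaps for large \(N\). By
\eqref{eq:ends}, the sections then match provided that
\(g(z,x,y,\zeta^N)\) equals \(c+\beta\) on \(I\cap C\) and \(a+\alpha\) on
\(A\cap C\). Subtracting \(x\) and \(y\) respectively turns this into the
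equation
\begin{equation}\label{eq:match}
 Lv=e_N(v)\qquad\text{in }\mathcal F=\cH(I\cap C)\times\cH(A\cap C),
\end{equation}
where
\[
 Lv=(\beta-\xi,\ \alpha-\eta),\qquad
 e_N(v)=\bigl(g(z,x,y,\zeta^N)-x,\ g(z,x,y,\zeta^N)-y\bigr).
\]
The bounded real-linear operator \(L\colon\mathcal E\to\mathcal F\) does
not depend on \(N\).

As a function on \(V_i\times P_i\times P_i\times\Theta_i\), the difference
\(g_i-x\) is bounded and vanishes at \(w=0\). By the Schwarz lemma it is
uniformly \(O(|w|)\) near \(w=0\). By Cauchy's inequalities the same holds
for its first derivatives in \((x,y)\) on the convex set
\(\tfrac34P_i\times\tfrac34P_i\). Likewise \(g_i-y\) and its derivatives in
\((x,y)\) are \(O(|w|^{-1})\) near \(w=\infty\). Hence there are numbers
\(\mu_N=O(R^{-N})\) with
\begin{equation}\label{eq:small}
 \|e_N(v)\|\leq\mu_N,\qquad \|e_N(v)-e_N(v')\|\leq\mu_N\|v-v'\|
 \qquad(\|v\|,\|v'\|\leq\delta).
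\end{equation}

\medskip
\emph{The Cousin problem.}
We claim that \(L\) is surjective. Its two components involve different
unknowns, so they can be treated separately.

Let \(\gamma\in\cH(A\cap C)\), and extend it equivariantly to
\(\sigma(A\cap C)\). Put \(C'=\{0<|\zeta|<R^2\}\subset T\). The open sets
\(A\) and \(C'\cup\sigma C'\) cover \(S\), and their intersection is the
domain of the extended \(\gamma\). Since \(H^1(S,\cO(-D))=0\), we can write
\(\gamma=\alpha-\eta\), with \(\alpha\) holomorphic on \(A\) and zero on
\(D\), and \(\eta\) holomorphic on \(C'\cup\sigma C'\). Average both maps.
As \(\eta\) is holomorphic across the circles \(|\zeta|=R\) and their
conjugates, \(\alpha=\gamma+\eta\) is bounded near \(\partial A\), hence on
\(A\). Then \(\eta=\alpha-\gamma\) is bounded on \(A\cap C\). It is also
bounded on the rest of \(C\), which is relatively compact in \(C'\). Thus
\(\alpha\in\cH_D(A)\) and \(\eta|_C\in\cH(C)\).

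For \(\gamma\in\cH(I\cap C)\), the Laurent expansion in \(\zeta\) gives
\(\gamma=\beta-\xi\), with \(\beta\) holomorphic for \(|\zeta|<R^{-1}\) and
\(\xi\) holomorphic for \(|\zeta|>R^{-2}\). In the same way,
\(\beta=\gamma+\xi\) is bounded on \(I\) and \(\xi\) is bounded on \(C\).
The claim follows.

\medskip
\emph{Iteration and gluing.}
By the open mapping theorem there is \(\lambda>0\) such that every
\(\gamma\in\mathcal F\) has a preimage under \(L\) of norm at most
\(\lambda\|\gamma\|\). Now choose \(N\) so large that
\(2\lambda\mu_N\leq\min(\delta,\varepsilon)\). Starting from \(v_0=0\),
choose \(v_{j+1}\) successively with
\[
 Lv_{j+1}=e_N(v_j),\qquad
 \|v_{j+1}-v_j\|\leq\lambda\|e_N(v_j)-Lv_j\| .
\]
Then \(\|v_1\|\leq\lambda\mu_N\). For \(j\geq1\) we have
\(Lv_j=e_N(v_{j-1})\), so \eqref{eq:small} gives
\(\|v_{j+1}-v_j\|\leq\tfrac12\|v_j-v_{j-1}\|\). The sequence therefore
stays in the closed ball of radius \(2\lambda\mu_N\leq\delta\), where
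\(e_N\) is defined. It converges to a solution \(v\) of \eqref{eq:match}
with \(\|v\|\leq\varepsilon\).

For this \(v\), the sections \eqref{eq:pieces} glue to a holomorphic
section over \(A\cup T\). It is equivariant on \(A\), and
\((A\cup T)\cap(A\cup\sigma T)=A\). Together with its conjugate it thus
defines an equivariant holomorphic section \(s\colon\Sigma\to M\). Near
\(K\) we have \(s=\rho(z,a+\alpha)\) and \(u=\rho(z,f)\). Here
\(a+\alpha=f\) on \(D\), and \(|a+\alpha-f|<2\varepsilon\) on \(K\). Hence
\(s=u\) on \(D\), and letting \(\varepsilon\to0\) gives the required
sequence.
\end{proof}

\section{Algebraic sections and the proof of Theorem~\ref{thm:main}}
\label{sec:alg}

By GAGA for proper schemes \cite[Expos\'e~XII, Corollaire~4.5]{SGA}, a
holomorphic section over \(\Sigma\) comes from a unique morphism
\(B_\C\to\cX_\C\). If the section is equivariant, this morphism descends to
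a section of \(p\) over \(\R\). This settles the case \(\Omega=\Sigma\),
where we take \(s_j=u\).

Suppose that \(\Omega\neq\Sigma\), and put
\(D=(r+1)\sum_i([b_i]+[\sigma b_i])\). Choose an increasing sequence of
invariant compact sets \(K_j\subset\Omega\) whose interiors cover
\(\Omega\), each containing \(B(\R)\) and the \(b_i\). Fix \(j\). The
complement of \(K_j\) is open and nonempty, so \(K=K_j\cup Z\) is not all
of \(\Sigma\). The finitely many points of \(Z\setminus K_j\) are nonreal.
At one point of each conjugate pair choose a germ of holomorphic section,
which exists by (G3), and at the other take its conjugate. Along with the
germ of \(u\) on \(K_j\), these form an equivariant holomorphic section
near \(K\).

Proposition~\ref{prop:glue} now gives an equivariant holomorphic section
\(s_j\) over \(\Sigma\) that equals \(u\) on \(D\) and lies within \(1/j\)
of \(u\) on \(K_j\), for a fixed metric on \(\cX(\C)\). Nothing in its
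proof requires \(K\) to be nonempty. The sections \(s_j\) are algebraic
over \(\R\), have the prescribed jets, and tend to \(u\) locally uniformly
on \(\Omega\). Cauchy's inequalities in charts give the convergence of all
derivatives. \qed

\section*{Sources of the method}

Theorem~\ref{thm:main} is due to Wu. The use of (G3) at the bad fibers, the
equivariant extension by simple connectivity in Lemma~\ref{lem:extension},
and the final exhaustion follow \cite[Lemma~2 and Section~4]{Wu}. They are
proved again above, and no result of \cite{Wu} or \cite{DGX} is assumed.
The idea that local families of rational curves suffice to turn a
continuous section into a holomorphic one comes from \cite{Gournay} and
\cite{DGX}.

Substituting \(\zeta^N\) into a family of analytic disks is a classical way
to solve Riemann--Hilbert problems approximately, used by Poletsky and by
Forstneri\v c and Globevnik; see \cite[Section~3]{DFPoletsky}. Removing a
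small mismatch by an additive Cousin splitting is the gluing method of Oka
theory, as in \cite[Section~4]{DFCurves}. A version close to ours appears
in \cite[Sections~2--3]{ADGWX}, where it is attributed to a preprint of
OpenAI and is combined with scalar substitutions into families of curves
over Stein sources. The retraction in Lemma~\ref{lem:linear} is that of
Docquier and Grauert, and the iteration is that of Graves \cite{Graves}.

What this note adds is the use of both ends of a very free curve in the
substitution \(w=\zeta^N\). This splits the gluing problem on the compact
curve into unobstructed problems on open surfaces. The preliminary
approximation along a triangulation lets one local family serve for each
annulus.

\section*{Generative AI disclosure}

This note, including its proof, was produced by an AI system and has not
been refereed. Theorem numbers in the classical references have not all
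been checked against the printed editions.

\end{document}
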